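\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of Hohenberg-Kohn for interactions]{A short proof of the Hohenberg-Kohn theorem\\ for interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Garrigue's theorem that ground state pair densities determine the interactions and the external potentials, for one or two types of particles. The many-body unique continuation theorem used so far is replaced by one bound for the harmonic oscillator and one differential inequality. The proof covers potentials in $L^p+L^\infty$ with $p>d/2$ and $p\ge1$, instead of $p>\max(2d/3,2)$. We then treat domains, spin and positive temperatures.
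\end{abstract}
\maketitle

\section{Introduction}

Density Functional Theory describes a quantum system through a few marginals of its ground state. This loses no information if those marginals determine the Hamiltonian, and a statement to that effect is called a Hohenberg-Kohn theorem. The variational principle easily shows that two systems with the same marginals share a ground state. The difficulty is to divide Schr\"odinger's equation by this state, which requires its zero set to be negligible.

Hohenberg and Kohn \cite{HK} considered the one-body density in 1964, and Lieb \cite{Lieb} pointed out the role of unique continuation. The theorem of Jerison and Kenig \cite{JK} needs an integrability exponent growing with the number of particles. Lammert \cite{Lammert} circumvented this by assumptions on the density. Garrigue \cite{Ga18,Ga20} proved unique continuation for any number of particles in $\R^d$ and potentials in $L^p_{\rm loc}$ with $p>\max(2d/3,2)$, using a singular Carleman estimate with fractional Laplacians. From this he deduced in \cite{Ga19} that pair densities determine all the potentials, completing an argument of Siedentop and M\"uller. We know of no other proof in this generality, and the recent work \cite{Csirik} on the Pauli-Fierz model follows the same Carleman method.

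Theorem \ref{main} below contains the two theorems on interactions of \cite[Section 2.4]{Ga19}, which we take as the main result of that article. Its proof, given entirely in Section \ref{inter}, uses no Carleman estimate and quotes no unique continuation result. It also needs less integrability: in dimension three, $p>3/2$ replaces $p>2$. We do not reach the endpoint $p=d/2$ for $d\ge3$, conjectured in \cite{Ga20}. In Section \ref{other} we pass to domains, and we recover in Theorems \ref{spin} and \ref{thermal} the results of \cite{Ga19} on Spin DFT and on the density and entropy of Gibbs states.

\section{Pair densities and interactions}\label{inter}

We call a scalar or matrix-valued function $V$ on $\R^n$ \emph{admissible} if $|V(x)|$ is bounded by a finite sum of terms $U(\pi x)$, where
\begin{equation}\label{adm}
\pi:\R^n\to\R^m \text{ is linear and onto},\quad 0\le U\in L^p(\R^m),\quad p\in[1,\infty],\quad p>\tfrac m2 .
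\end{equation}
The data $m,p,\pi,U$ may vary from term to term. This class is stable under sums and invertible affine changes of variables. By Sobolev's inequality in the variable $\pi x$, admissible functions are infinitesimally form-bounded with respect to $-\Delta$. All potentials in this section are admissible, and Hamiltonians are understood as forms on $H^1$.

\subsection{Hohenberg-Kohn for one and two types of particles}

All scalar potentials are real. The functions $w$ are even, and $W(x,y)=W(y,x)$. For $N\ge2$ fermions or bosons in $\R^d$, with or without spin, we set
\begin{align*}
H^N(W)&=-\sum_{i}\Delta_i+\sum_{i<k}W(x_i,x_k),\\
H^N(v,w)&=\sum_{i}\big(-\Delta_i+v(x_i)\big)+\sum_{i<k}w(x_i-x_k).
\end{align*}
The density $\rho_\Psi$ of a normalized state is $N$ times the marginal of $|\Psi|^2$ in $x_1$. The pair density $\rho^{(2)}_\Psi$ is $\binom N2$ times its marginal in $(x_1,x_2)$.

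For $N\ge1$ particles of type a and $M\ge1$ of type b, each type being fermionic or bosonic, the Hamiltonian is
\begin{multline}\label{mix}
\sum_{i\le N}\big(-\Delta_i+v_{\rm a}(x_i)\big)+\sum_{k>N}\big(-\alpha\Delta_k+v_{\rm b}(x_k)\big)+\sum_{i<k\le N}w_{\rm a}(x_i-x_k)\\
+\sum_{N<i<k}w_{\rm b}(x_i-x_k)+\sum_{i\le N<k}w_{\rm ab}(x_i-x_k).
\end{multline}
We take $\alpha>0$, since for $\alpha<0$ the energy is unbounded below. The pair densities $\rho^{(2)}_{\rm a}$, $\rho^{(2)}_{\rm b}$, $\rho^{(2)}_{\rm ab}$ are $\binom N2$, $\binom M2$, $NM$ times the marginals of $|\Psi|^2$ in $(x_1,x_2)$, $(x_{N+1},x_{N+2})$, $(x_1,x_{N+1})$. When $N=1$, there is no $w_{\rm a}$ and no $\rho^{(2)}_{\rm a}$, and similarly when $M=1$.

\begin{theorem}[Hohenberg-Kohn for interactions]\label{main}
Let $q>d$, and let $p\ge1$ with $p>d/2$. In each case below, assume that $H_j$ has a normalized ground state $\Psi_j$, of energy $E_j$, for $j=1,2$.

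$i)$ Let $H_j=H^N(W_j)$ with $W_j\in(L^q+L^\infty)(\R^{2d})$. If
\[
\int(W_1-W_2)\big(\rho^{(2)}_{\Psi_1}-\rho^{(2)}_{\Psi_2}\big)=0,
\]
then $W_1=W_2+\frac{2(E_1-E_2)}{N(N-1)}$.

$ii)$ Let $H_j=H^N(v_j,w_j)$ with $v_j,w_j\in(L^p+L^\infty)(\R^d)$. If
\[
\int(v_1-v_2)(\rho_{\Psi_1}-\rho_{\Psi_2})+\iint(w_1-w_2)(x-y)\big(\rho^{(2)}_{\Psi_1}-\rho^{(2)}_{\Psi_2}\big)(x,y)\dd x\dd y=0,
\]
then $w_1=w_2+c$ and $v_1=v_2+\frac{E_1-E_2}N-\frac{c(N-1)}2$ for some $c\in\R$.

$iii)$ Let $H_1,H_2$ be of the form \eqref{mix}, with the same $\alpha$ and with potentials in $(L^p+L^\infty)(\R^d)$. If $\Psi_1$ and $\Psi_2$ have the same $\rho^{(2)}_{\rm a}$, $\rho^{(2)}_{\rm b}$ and $\rho^{(2)}_{\rm ab}$, then the differences $\delta v_{\rm a}=v_{{\rm a},1}-v_{{\rm a},2}$, \dots, $\delta w_{\rm ab}=w_{{\rm ab},1}-w_{{\rm ab},2}$ are all constant, and
\[
N\delta v_{\rm a}+M\delta v_{\rm b}+\tbinom N2\delta w_{\rm a}+\tbinom M2\delta w_{\rm b}+NM\delta w_{\rm ab}=E_1-E_2 .
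\]
\end{theorem}

The ground states may be degenerate. In \cite{Ga19} the exponents are $q>\max(4d/3,2)$ and $p>\max(2d/3,2)$.

\begin{proof}
We begin with the usual variational argument \cite{HK,Pino}. The difference $H_1-H_2$ is the multiplication by a function $D$, and in all three cases the hypothesis gives $\int D\,(|\Psi_1|^2-|\Psi_2|^2)=0$. For $iii)$, note that $\rho^{(2)}_{\rm ab}$ determines both one-body marginals. Hence
\[
\ps{\Psi_2,(H_1-E_1)\Psi_2}+\ps{\Psi_1,(H_2-E_2)\Psi_1}=0 .
\]
Both terms are non-negative, so $\Psi_2$ is also a ground state of $H_1$. The equations $H_j\Psi_2=E_j\Psi_2$, $j=1,2$, hold against all $H^1$ test functions, because $H_j$ commutes with (anti)symmetrization. Subtracting them yields
\begin{equation}\label{diff}
(D-E_1+E_2)\Psi_2=0\quad\text{a.e.}
\end{equation}
By Lemma \ref{nodal} below, $\Psi_2\ne0$ a.e. In case $iii)$ we apply it after the substitution $x_k=\sqrt\alpha\,x_k'$ for $k>N$, which turns the kinetic energy into $-\Delta$. Therefore $D=E_1-E_2$ a.e. We now differentiate this identity in the sense of distributions.

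In cases $ii)$ and $iii)$, we have $D=\sum_if_i(x_i)+\sum_{i<k}g_{ik}(x_i-x_k)$ with $g_{ik}$ even. Only $g_{ik}$ survives the application of $\nabla_i\otimes\nabla_k$, so its Hessian vanishes. Being affine and even, $g_{ik}$ is constant. Applying $\nabla_i$ then shows that $f_i$ is constant.

In case $i)$, let $W=W_1-W_2$. Applying $\nabla_1\otimes\nabla_2$ shows that $\nabla_xW(x,y)=g(x)$ does not depend on $y$. Applying $\nabla_1$ gives $(N-1)g=0$. By symmetry $\nabla_yW=0$ as well, so $W$ is constant.

In each case the relation between the constants is $D=E_1-E_2$.
\end{proof}

\begin{lemma}[Zero sets are negligible]\label{nodal}
Let $V$ be admissible, and let $\Psi\in H^1(\R^n,\C^\ell)$ be a weak solution of $\Delta\Psi=V\Psi$. If $\Psi$ vanishes on a set of positive measure, then $\Psi=0$.
\end{lemma}

\subsection{The zero set of a solution}

The idea is to zoom in on $\Psi$ and expand in Hermite polynomials. If the degrees below some threshold carry more than half of the mass at one small scale, they do so at all smaller scales. This cannot happen at a density point of the zero set.

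Let $\gamma(y)=(2\pi)^{-n/2}e^{-|y|^2/2}$ and $\mathrm d\gamma=\gamma\dd y$. We write $\ps{\cdot,\cdot}$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\gamma)$. The normalized Hermite polynomials $h_\beta$, $\beta\in\mathbb N_0^n$, form an orthonormal basis of this space, and $Lh_\beta=|\beta|h_\beta$ for the operator $L=-\Delta+y\cdot\nabla$. Its quadratic form is $\|\nabla f\|^2$, with domain $H^1(\gamma)=\{f: f,\nabla f\in L^2(\gamma)\}$. Let $P_k$ be the projection onto $\ker(L-k)$. For $\tau\in\Z+\frac12$, the form of $|L-\tau|$ is
\[
Q_\tau(f)=\sum_{k\ge0}|k-\tau|\,\|P_kf\|^2\ \ge\ \tfrac12\|f\|^2 .
\]
We need one estimate, in which it is essential that $r_0$ does not depend on $\tau$.

\begin{lemma}\label{bound}
Let $V$ be admissible and $V_r(y)=r^2V(ry)$. There is $r_0\in(0,1]$ such that
\[
\int|V_r|\,|f|^2\dd\gamma\le\tfrac12Q_\tau(f)
\]
for all $0<r\le r_0$, all $\tau\in\Z+\frac12$ and all $f\in H^1(\gamma)$.
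\end{lemma}

\begin{proof}[Proof of Lemma \ref{nodal}]
After a translation, $0$ is a Lebesgue density point of $\{\Psi=0\}$. Let $u_r(y)=\Psi(ry)$, so that $u_r\in H^1(\gamma)$ and $\Delta u_r=V_ru_r$. The function $(1+|y|^2)\gamma$ is bounded. Hence $r\mapsto u_r$ is $C^1$ from $(0,\infty)$ to $L^2(\gamma)$, with $r\partial_ru_r=y\cdot\nabla u_r$, and $f\gamma\in H^1(\R^n)$ for every $f\in H^1(\gamma)$. Testing the equation against $f\gamma$ and using $\nabla\gamma=-y\gamma$, we get
\begin{equation}\label{flow}
\ps{f,r\partial_ru_r}=\ps{\nabla f,\nabla u_r}+\ps{f,V_ru_r}.
\end{equation}

Fix a positive $\tau\in\Z+\frac12$. Let $\Pi=\sum_{k<\tau}P_k$ and $J=1-2\Pi=\operatorname{sgn}(L-\tau)$, and define
\[
F_\tau(r)=\ps{u_r,Ju_r}=\|u_r\|^2-2\|\Pi u_r\|^2 .
\]
Since $Q_\tau(Ju_r)=Q_\tau(u_r)$, Lemma \ref{bound} and the Cauchy-Schwarz inequality give $|\ps{Ju_r,V_ru_r}|\le\frac12Q_\tau(u_r)$ for $r\le r_0$. We take $f=Ju_r$ in \eqref{flow} and use $J(L-\tau)=|L-\tau|$ to obtain
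\begin{equation}\label{mono}
\tfrac r2F_\tau'(r)-\tau F_\tau(r)=Q_\tau(u_r)+\operatorname{Re}\ps{Ju_r,V_ru_r}\ge\tfrac12Q_\tau(u_r)\ge0 .
\end{equation}
Thus $r^{-2\tau}F_\tau(r)$ is non-decreasing on $(0,r_0]$.

By Cauchy-Schwarz again,
\[
\|\Pi u_r\|^2=\sum_{|\beta|<\tau}\Big|\int h_\beta u_r\dd\gamma\Big|^2\le\|u_r\|^2\int_{\{u_r\ne0\}}\sum_{|\beta|<\tau}h_\beta^2\dd\gamma .
\]
As $0$ is a density point of the zero set, the measure of $\{u_r\ne0\}$ in any fixed ball tends to $0$ with $r$. So does the last integral. Hence $F_\tau(r)\ge0$ for small $r$, and by monotonicity $F_\tau(r_0)\ge0$.

Finally, $F_\tau(r_0)\to-\|u_{r_0}\|^2$ as $\tau\to+\infty$. Therefore $u_{r_0}=0$, that is, $\Psi=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bound}]
For a term as in \eqref{adm}, we have $\|r^2U(r\,\cdot)\|_{L^p}=r^{2-m/p}\|U\|_{L^p}$, which tends to $0$ with $r$. It is thus enough to show that
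\begin{equation}\label{one}
\int U(\pi y)|f(y)|^2\dd\gamma\le C\|U\|_{L^p}\,Q_\tau(f),
\end{equation}
with $C$ independent of $U$ and $\tau$. We may take $f$ scalar and, by monotone convergence, $U$ bounded.

We first remove the extra variables. Since $\gamma$ and $L$ are rotation invariant, we may assume that $\pi y=Ay'$, where $y=(y',y'')\in\R^m\times\R^{n-m}$ and $A$ is invertible. Replacing $U$ by $U\circ A$, we take $A=1$. The expansion $f=\sum_\beta f_\beta(y')h_\beta(y'')$ gives
\[
\int U(y')|f|^2\dd\gamma=\sum_\beta\int_{\R^m}U|f_\beta|^2\dd\gamma,\qquad Q_\tau(f)=\sum_\beta Q_{\tau-|\beta|}(f_\beta).
\]
As $\tau-|\beta|\in\Z+\frac12$, it suffices to prove \eqref{one} for $n=m$ and $\pi=1$.

The unitary map $f\mapsto\sqrt\gamma f$ onto $L^2(\R^m)$ turns $L$ into the harmonic oscillator $\mathcal H=-\Delta+\frac{|y|^2}4-\frac m2$. By Mehler's formula (see e.g.\ \cite[Section 2]{JLR}), for $\sin t\neq0$ the kernel of $e^{\ii t\mathcal H}$ has constant modulus $(4\pi|\sin t|)^{-m/2}$. We interpolate the resulting $L^1\to L^\infty$ bound with unitarity, by the Riesz-Thorin theorem, and get
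\[
\|e^{\ii t\mathcal H}\|_{L^{s'}\to L^s}\le|\sin t|^{-\frac m{2p}},\qquad \frac1{s'}=\frac12+\frac1{2p}.
\]
Let $b=\sqrt U$ and $\|\varphi\|=1$. H\"older's inequality gives $\|b\sqrt\gamma\varphi\|_{L^{s'}}^2\le\|U\|_{L^p}$, hence
\[
\Big|\sum_{k\ge0}e^{\ii kt}\|P_kb\varphi\|^2\Big|=\big|\ps{b\varphi,e^{\ii tL}b\varphi}\big|\le\|U\|_{L^p}|\sin t|^{-\frac m{2p}} .
\]
Since $m<2p$, the right side is in $L^\kappa(0,2\pi)$ for some $\kappa\in(1,2]$. By the Hausdorff-Young inequality, the Fourier coefficients $\|P_kb\varphi\|^2$ have $\ell^{\kappa'}$ norm at most $C\|U\|_{L^p}$. The sequence $|k-\tau|^{-1}$ is bounded in $\ell^\kappa$ uniformly in $\tau\in\Z+\frac12$, so
\[
\big\||L-\tau|^{-1/2}b\varphi\big\|^2=\sum_{k\ge0}\frac{\|P_kb\varphi\|^2}{|k-\tau|}\le C\|U\|_{L^p}.
\]
The adjoint operator $b|L-\tau|^{-1/2}$ obeys the same bound, and this is \eqref{one}.
\end{proof}

This completes the proof of Theorem \ref{main}.

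\subsection{Remark on the earlier proof and on the method}

In \cite{Ga19}, the role of Lemma \ref{nodal} is played by the main theorem of \cite{Ga18,Ga20}. That theorem rests on a Carleman estimate with a logarithmically corrected weight, on its extension to fractional Laplacians, and on an argument of de Figueiredo and Gossez \cite{FG} producing a zero of infinite order. Different masses call for a variant of it, and two lemmas based on mollification then separate the potentials. The proof above needs none of these steps, and it involves neither cut-offs nor $H^2$ regularity.

Several of its ingredients are borrowed. The use of spectral gaps in unique continuation goes back to Lax \cite{Lax}. Gaussian rescaling comes from the parabolic theory \cite{Poon,Esc,EV}. For $n=m$, inequality \eqref{one} is a variant of the uniform Hermite resolvent bounds of Escauriaza and Vega \cite{EV}, and Jeong, Lee and Ryu \cite{JLR} derive such bounds from the periodic propagator. The form $F_\tau$ and inequality \eqref{mono} are an instance of the cone condition for inertial manifolds \cite[Section 2.7]{Zelik}.

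We have not found the following two observations elsewhere. A form bound by $|L-\tau|$, uniform in $\tau$, survives both the addition of variables and the summation over pairs of particles. Moreover, the cone condition directly excludes density points of the zero set.

\section{Domains, Spin DFT and Thermal DFT}\label{other}

\subsection{Hohenberg-Kohn on domains}

Lemma \ref{nodal} has a local version, proved in the appendix.

\begin{lemma}\label{local}
Let $\mathcal O\subset\R^n$ be open and connected, and let $1_KV$ be admissible for every compact $K\subset\mathcal O$. If a weak solution $\Psi\in H^1_{\rm loc}(\mathcal O,\C^\ell)$ of $\Delta\Psi=V\Psi$ vanishes on a set of positive measure, then $\Psi=0$.
\end{lemma}

With this lemma, the proof of Theorem \ref{main} applies to particles in a connected open set $\Omega\subset\R^d$, with any boundary condition. It allows potentials in $L^p_{\rm loc}$ or $L^q_{\rm loc}$, provided that both ground states lie in both form domains. The difference of the interactions $w$ is then affine and even on the connected symmetric set $\Omega-\Omega$, hence constant there. Taking $w_1=w_2$ in $ii)$ gives the standard Hohenberg-Kohn theorem of \cite[Section 2.1]{Ga19}, now for $p>d/2$, $p\ge1$.

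\subsection{Partial Hohenberg-Kohn with a Zeeman term}

For fermions of spin $\frac12$ in $\R^3$, let $\sigma_i$ be the vector of Pauli matrices of particle $i$. The magnetization $\mathbf m_\Psi$ is defined by $\int B\cdot\mathbf m_\Psi=\ps{\Psi,\sum_i\sigma_i\cdot B(x_i)\Psi}_{L^2}$ for all bounded fields $B$.

\begin{theorem}[Partial Hohenberg-Kohn for Spin DFT]\label{spin}
Let $p>3/2$ and $w,v_j,|B_j|\in(L^p+L^\infty)(\R^3)$. For $j=1,2$, let $\Psi_j$ be a normalized ground state of $H^N(v_j,w)+\sum_i\sigma_i\cdot B_j(x_i)$, of energy $E_j$. If
\[
\int(v_1-v_2)(\rho_{\Psi_1}-\rho_{\Psi_2})+\int(B_1-B_2)\cdot(\mathbf m_{\Psi_1}-\mathbf m_{\Psi_2})=0,
\]
then $|B_1-B_2|\chi=\frac{E_1-E_2}N+v_2-v_1$ for a measurable function $\chi$ with values in $\{-1,-1+\frac2N,\dots,1\}$.
\end{theorem}

\begin{proof}
Let $a=\frac{E_1-E_2}N+v_2-v_1$ and $B=B_1-B_2$. We obtain \eqref{diff} as before. By Lemma \ref{nodal}, $\sum_ia(x_i)$ is a.e.\ an eigenvalue of $\sum_i\sigma_i\cdot B(x_i)$. The terms of this sum commute and have eigenvalues $\pm|B(x_i)|$. Hence the polynomial $\prod_{s\in\{\pm1\}^N}\sum_i(a_i-s_ib_i)$ vanishes at $(a_i,b_i)=(a(x_i),|B(x_i)|)$ for a.e.\ $(x_1,\dots,x_N)$. By continuity it vanishes on $\Sigma^N$, where $\Sigma\subset\R^2$ is the essential range of $(a,|B|)$. Restricting to the diagonal, we find for a.e.\ $x$ signs $s_i$ such that $Na(x)=|B(x)|\sum_is_i$. We let $\chi(x)$ be the smallest possible value of $\frac1N\sum_is_i$.
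\end{proof}

\subsection{Hohenberg-Kohn for Gibbs states}

As observed in \cite{Ga19}, zero sets play no role at positive temperature. We keep the variational step of \cite{Mermin,Ga19} and shorten the conclusion. Here $p=d/2$ if $d\ge3$, $p>1$ if $d=2$ and $p=1$ if $d=1$. We assume $v_j\in L^p_{\rm loc}$ and $w,(v_j)_-\in L^p+L^\infty$. The operator $H_j$ is either the fermionic $H^N(v_j,w)$ for one $N\ge1$ (canonical case), or the direct sum of these over $N\ge0$ (grand canonical case).

\begin{theorem}[Hohenberg-Kohn at positive temperatures]\label{thermal}
Let $T_j>0$ and $Z_j=\tr e^{-H_j/T_j}<\infty$. Let $\rho_j$ and $S_j$ be the density and the entropy of $\Gamma_j=Z_j^{-1}e^{-H_j/T_j}$. Assume that
\[
\int(v_1-v_2)(\rho_1-\rho_2)=(T_1-T_2)(S_1-S_2),
\]
where the $S_j$ and $\int|v_1-v_2|\rho_j$ are finite. Then $\Gamma_1=\Gamma_2$ and $T_1=T_2$. In the grand canonical case $Z_1=Z_2$ and $v_1=v_2$. In the canonical case $v_1=v_2+\frac{T_1}N\ln\frac{Z_2}{Z_1}$.
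\end{theorem}

The factor $1/N$ is missing from the arXiv version of \cite{Ga19}.

\begin{proof}
By Gibbs' variational principle, $\Gamma_j$ is the only state minimizing $\mathcal E_j(\Gamma)=\tr H_j\Gamma+T_j\tr\Gamma\ln\Gamma$. The hypothesis says that $\mathcal E_1(\Gamma_2)-\mathcal E_1(\Gamma_1)$ and $\mathcal E_2(\Gamma_1)-\mathcal E_2(\Gamma_2)$ have sum zero. So $\Gamma_1=\Gamma_2$, and
\[
H_1/T_1+\ln Z_1=H_2/T_2+\ln Z_2 .
\]
We evaluate both forms at $e^{\ii\xi\cdot(x_1+\dots+x_N)}\Phi$, where $N\ge1$ and $\Phi\in C_c^\infty$ is antisymmetric and normalized. The coefficients of $|\xi|^2$ are $N/T_1$ and $N/T_2$, so $T_1=T_2$. The symmetric function $\sum_i(v_1-v_2)(x_i)-T_1\ln(Z_2/Z_1)$ then annihilates every such $\Phi$, hence vanishes a.e. Applying $\nabla_1$ shows that $v_1-v_2$ is constant, with the stated value. In the grand canonical case the sector $N=0$ gives $Z_1=Z_2$.
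\end{proof}

\section*{Appendix}

\subsubsection*{Proof of Lemma \ref{local}}
We claim that if $x_0$ is a density point of $\{\Psi=0\}$ and $\overline B(x_0,2R)\subset\mathcal O$, then $\Psi=0$ on $B(x_0,R)$. The set of density points is then non-empty, open and closed in $\mathcal O$, which proves the lemma.

By translation and scaling we take $x_0=0$ and $R=1$, and we set $V=0$ outside $B(0,2)$. Let $\Phi=\zeta\Psi$, where $\zeta\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$. Then $\Delta\Phi=V\Phi+G$, where $G\in L^2(\R^n)$ vanishes on $B(0,1)$. We repeat the proof of Lemma \ref{nodal} with $u_r=\Phi(r\,\cdot)$ and $g_r=G(r\,\cdot)$. Equation \eqref{flow} gains the term $r^2\ps{f,g_r}$, so for $r\le r_0\le1$ inequality \eqref{mono} becomes
\[
\tfrac r2F_\tau'-\tau F_\tau\ge\tfrac14\|u_r\|^2-\|u_r\|\|g_r\|\ge\tfrac18\|u_r\|^2-2\|g_r\|^2 .
\]
We still have $F_\tau(r)\ge0$ for small $r$. We multiply by $8r^{-2\tau-1}$ and integrate over $(0,r_0)$. Using also $\|u_r\|^2\le r^{-n}\|\Phi\|_{L^2}^2$ for $r\ge r_0$, we get
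\[
\int_0^\infty\|u_r\|^2\frac{\mathrm dr}{r^{2\tau+1}}\le Cr_0^{-2\tau}+16\int_0^\infty\|g_r\|^2\frac{\mathrm dr}{r^{2\tau+1}},
\]
with $C$ independent of the positive half-integer $\tau$. We now integrate out the scale, as in the passage from parabolic to elliptic inequalities in \cite{EV}. For any $\phi$, Tonelli's theorem gives
\[
\int_0^\infty\|\phi(r\,\cdot)\|^2\frac{\mathrm dr}{r^{2\tau+1}}=c_\tau\int\frac{|\phi(x)|^2}{|x|^{2\tau+n}}\dd x,\qquad c_\tau=\int_0^\infty\frac{s^{2\tau+n-1}e^{-s^2/2}}{(2\pi)^{n/2}}\dd s .
\]
Therefore
\[
\int\frac{|\Phi(x)|^2}{|x|^{2\tau+n}}\dd x\le\frac{Cr_0^{-2\tau}}{c_\tau}+16\|G\|_{L^2}^2 .
\]
Since $c_\tau$ grows faster than any exponential, the right side stays bounded as $\tau\to+\infty$. This forces $\Phi=0$ on $B(0,1)$. \qed

\end{document}
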